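\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ssH}{\mathsf H}
\newcommand{\Ho}{\mathsf H^{\circ}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\He}{\mathrm{He}}
\newcommand{\bm}{\mathbf m}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The low-lying spectrum of the quasi-exactly solvable\\ NN spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

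When a spin Calogero--Sutherland model is exactly solvable, the freezing trick yields the whole spectrum of the associated chain~\cite{Po}. For a quasi-exactly solvable model it yields a few eigenvalues, and does not tell us where they lie in the spectrum. In this paper we shall answer this question for the \textbf{\emph{NN chain}} of Enciso, Finkel, Gonz\'alez-L\'opez and Rodr\'iguez~\cite{En,EFGR},
\begin{equation}\label{H}
\ssH=\sum_{i=1}^N\frac{1-S_{i,i+1}}{(\xi_i-\xi_{i+1})^2}\,,\qquad
\xi_i=\frac1{\xi_i-\xi_{i-1}}+\frac1{\xi_i-\xi_{i+1}}\,.
\end{equation}
Here $\xi_1<\dots<\xi_N$, the indices are cyclic, and $S_{ij}$ exchanges two spins, each with $2M+1$ states.

Theorem~4.9 of Enciso's thesis~\cite{En} provides four families $\chi_0,\dots,\chi_3$ of \emph{algebraic} eigenvectors with energies $0,1,2,3$, the last one for $M\geq1$. On the basis of numerical work with $N\leq12$ and $M\leq2$, Conjecture~4.15 of~\cite{En} asserts that:
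\begin{enumerate}
\item[(a)] $\chi_0,\chi_1,\chi_2$ span the three lowest levels;
\item[(b)] for $M\geq1$ the energy $3$ is the fifth level, and $\chi_3$ spans its eigenspace;
\item[(c)] no other eigenvalue is an integer.
\end{enumerate}
The cases $N=3,4$ are exceptional, as noted in~\cite{EFGR}.

Let us review what is known. The spectral gap theorem of Caputo, Liggett and Richthammer~\cite{CLR} reduces the first excited energy to a one-particle problem, but gives no information on the following ones. The ordering theorems of Nachtergaele, Spitzer and Starr~\cite{NSS} and Hakobyan~\cite{Ha} compare the lowest energies of different symmetry sectors of an open chain. Spin-wave theory, in the spirit of~\cite{NSS2}, suggests that the low levels cluster around the integers as $N\to\infty$. This clustering is the main difficulty: several non-algebraic levels tend to $2$ and to $3$, and one has to decide on which side they lie. We know of no previous proof of (a) or (b).

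Our contributions are the following.
\begin{enumerate}
\item We prove (a) and (b) for every $N\geq5$ and every spin (Theorem~\ref{main}). Apart from the algebraic levels, the interval $[0,3]$ contains exactly one multiplet, with energy in $(2,3)$. The condition $N\geq5$ is sharp.
\item We prove (c) in every bounded energy window when $N$ is large, uniformly in the spin (Theorem~\ref{integers}). We do not prove (c) at all energies for a given $N$.
\end{enumerate}
The only numerical input is a short list of evaluations of the recursion~\eqref{rec}, which can be done by hand.

The paper is organized as follows. Sections~\ref{S:sites} and~\ref{S:sectors} collect the facts that we need about the sites and the symmetry sectors. The sectors are studied in Sections~\ref{S:one}--\ref{S:even}, and the lowest levels are determined in Section~\ref{S:low}. Section~\ref{S:int} deals with the integer eigenvalues.

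\section{The chain sites}\label{S:sites}

From now on $N\geq5$. By~\cite[\S4.2]{En} the sites are unique, $\xi_{N+1-i}=-\xi_i$ and $\sum\xi_i^2=N$. For $1\leq e\leq N-1$ we set
\[
d_e=\xi_{e+1}-\xi_e\,,\qquad u_e=1/d_e\,,\qquad h_e=u_e^2\,,\qquad \mu_e=\xi_e+\xi_{e+1}\,.
\]
We also write
\[
x_i=-\xi_i\,,\quad s=\xi_N\,,\quad v=\frac1{2s}\,,\quad u_0=u_N=-v\,,\quad \kappa=u_1-v\,,\quad \omega=vu_1\,,
\]
and $\Delta y_e=y_{e+1}-2y_e+y_{e-1}$. The site equations read $u_e-u_{e-1}=x_e$, so that $-\Delta u_e=d_e$, and $u_e=u_{N-e}$ increases for $e\leq N/2$. By summation,
\begin{equation}\label{sums}
u_e=e\,x_{e+1}+\sum_{f\leq e}fd_f-v\,,\qquad
\sigma_e:=-\sum_{f\leq e}\mu_f=u_e+u_{e+1}-\kappa\,.
\end{equation}
Since $d_1-2v=2v^2d_1>0$, we have $u_e\geq e\,x_{e+1}$, and therefore
\begin{equation}\label{ratio}
x_{e+1}d_{e+1}\leq\frac1{e+1}\,,\qquad d_{e+1}\geq\frac e{e+1}\,d_e\qquad(1\leq e\leq N-2).
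\end{equation}

All the sites are obtained from $s$ through the recursion
\begin{equation}\label{rec}
x_1=s\,,\quad u_1=s-\frac1{2s}\,,\quad x_{e+1}=x_e-\frac1{u_e}\,,\quad u_{e+1}=u_e+x_{e+1}\,.
\end{equation}
As long as the $u_e$ are positive, $x_e$ and $u_e$ are increasing functions of $s$. The positive quantities $d_1-2v$ and $d_2-v=v(v+d_1)d_2$ are decreasing. Hence $u_e/u_1$ increases with $s$, and so does $u_4/\kappa$, because
\[
u_4=4\kappa-3(d_1-2v)-2(d_2-v)-d_3-v\,.
\]
The condition $x_{\lceil N/2\rceil}+x_{\lfloor N/2\rfloor+1}=0$ now locates $s$ as in Table~\ref{tab}. In the same way $s>1.72$ for $N\geq9$ and $s>1.87$ for $N\geq13$, since these two values give $x_5<0$ and $x_7<0$ respectively.

\begin{table}[h]
\centering
\begin{tabular}{lcccccccc}\hline
$N$&5&6&7&8&9&10&11&12\\\hline
$s_0$&1.469&1.550&1.617&1.674&1.724&1.767&1.806&1.841\\
$P\geq$&0.80&1.36&1.97&2.63&3.32&4.05&4.79&5.55\\
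$Q\leq$&0.43&0.59&0.71&0.82&0.91&0.99&1.06&1.12\\
$\beta$&5&3.6&3.2&3&3&3&3&3\\\hline
\end{tabular}
\caption{One has $s_0<s<s_0+10^{-3}$. The last three rows are used in Section~\ref{S:even}.}\label{tab}
\end{table}

For $5\leq N\leq8$ the couplings $(h_1,h_2,\dots)$ are, to two decimals,
\begin{equation}\label{hs}
(1.27,\,2.93),\quad(1.51,\,3.86,\,4.81),\quad(1.71,\,4.68,\,6.52),\quad(1.89,\,5.40,\,8.08,\,9.05).
\end{equation}
In particular $u_1>1$, and $d_2d_3<1/4$ for all $N\geq6$.

We shall need three solutions of the equation
\begin{equation}\label{one}
-\Delta y_e=E\,d_e^2\,y_e\,,\qquad 1\leq e\leq N-1,
\end{equation}
besides $y=u$, for which $E=1$. Define
\[
a_e=\frac1\omega-\sum_{f<e}d_fd_{f+1}\,,\qquad b_e=a_{N-e}\,.
\]
Direct substitution shows that $y=ua$ solves~\eqref{one} with $E=1$ and $y_0=0$. Similarly, $y=ub$ solves it with $E=1$ and $y_N=0$, and $y=u\mu$ with $E=2$ and $y_0=y_N=0$.

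\begin{lemma}\label{a}
One has $a_1>a_2>2$, $a_e>3/2$ for $e\leq N-3$, and $a_{N-2}>1$.
\end{lemma}
\begin{proof}
We have $a_2=2+d_1(2v-d_2)$, and $d_2<2v$ is equivalent to $u_1>1$. The second claim will follow from
\[
\sum_{e=2}^{N-4}d_ed_{e+1}\leq\tfrac12\,.
\]
For $N\leq7$ this is clear from~\eqref{hs}. For $N\geq8$ we bound the larger factor of each term by $d_4$ and use~\eqref{sums}:
\[
\sum_{e=4}^{N-5}d_ed_{e+1}\leq d_4(2x_5+d_4)=\tfrac12-d_4\big(d_4+\tfrac32d_3+d_2+\tfrac12(d_1-v)\big).
\]
The remaining terms add up to $d_2d_3+2d_3d_4$. By~\eqref{ratio} and $d_1-v>d_2/2$,
\[
d_4\big(d_4-\tfrac12d_3+d_2+\tfrac12(d_1-v)\big)\geq\tfrac34d_3\cdot\tfrac{17}{12}d_2>d_2d_3\,,
\]
as required. Finally, $a_{N-2}=a_{N-3}-d_2d_3>1$.
\end{proof}

\section{The symmetry sectors}\label{S:sectors}

By Schur--Weyl duality, each eigenvector of $\ssH$ in the irreducible representation $\lambda$ of the symmetric group gives one $\mathfrak{su}(2M+1)$ multiplet of shape $\lambda$, provided that $\lambda$ has at most $2M+1$ rows. We shall compare $\ssH$ with the open chain
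\[
\Ho=\sum_{e=1}^{N-1}h_e(1-S_{e,e+1})\,,\qquad \ssH=\Ho+v^2(1-S_{1N})\geq\Ho.
\]
Both operators commute with the reflection $i\mapsto N+1-i$, to which the words \emph{even} and \emph{odd} refer.

\begin{lemma}\label{order}
For an open chain with positive couplings, the lowest energy in the sector $\lambda$ is larger than the lowest energy in any other sector that dominates $\lambda$.
\end{lemma}
\begin{proof}
Hakobyan~\cite[Theorem~1]{Ha} proved that the lowest eigenvalue of $\sum J_eS_{e,e+1}$, with $J_e>0$, increases strictly along the dominance order. Tensoring with the sign representation changes $S_{ij}$ into $-S_{ij}$ and reverses this order.
\end{proof}

\begin{lemma}\label{mf}
Let $\eta_1<\dots<\eta_n$ have zero sum. Then
\[
\sum_{e=1}^{n-1}\frac{-(\eta_1+\dots+\eta_e)}{\eta_{e+1}-\eta_e}\,(1-S_{e,e+1})\geq\frac1n\sum_{i<j}(1-S_{ij})\,,
\]
and the right-hand side equals $k(n+1-k)/n$ in the sector $[n-k,k]$.
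\end{lemma}
\begin{proof}
We use the moving particle inequality (cf.~\cite{CLR,Ch})
\[
1-S_{ij}\leq(\eta_j-\eta_i)\sum_{i\leq e<j}\frac{1-S_{e,e+1}}{\eta_{e+1}-\eta_e}\,.
\]
For three sites it is checked in the three irreducible representations, and the general case follows by induction. Now sum over $i<j$. The last assertion is the content formula for the sum of all transpositions.
\end{proof}

We realize the $k$-magnon sector $[N-k,k]$ as the space $W_k$ of symmetric functions $F(i_1,\dots,i_k)$ that vanish when two arguments coincide and have zero sum in each argument. The norm is $\|F\|^2=\sum_{i_1<\dots<i_k}F^2$. A \emph{valence bond state} is the symmetrized product $\alpha_T=\prod(\delta_j-\delta_i)$ over a list $T$ of $k$ disjoint pairs $i<j$. The next lemma is a variant of the Perron--Frobenius arguments of~\cite{NSS,Ha}.

\begin{lemma}\label{PF}
The operator $\Ho$ has a lowest eigenvector $F$ in $W_k$ that is a positive combination of all the $\alpha_T$ and satisfies $\lan F,\alpha_T\ran>0$ for all $T$.
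\end{lemma}
\begin{proof}
Consider the representation with orthonormal basis $\{T\}$, where reversing a pair changes the sign. In this basis $\Ho$ is irreducible and has nonpositive off-diagonal entries, so its ground state $\Phi$ is simple and positive. The map $\pi\colon T\mapsto\alpha_T$ is equivariant and onto $W_k$. Every $\alpha_T$ has positive scalar product with $\xi\otimes\dots\otimes\xi$, so $F=\pi\Phi\neq0$. By simplicity, $\pi^*F$ is a positive multiple of $\Phi$.
\end{proof}

Our main tool will be the \textbf{\emph{tail sums}} of $F\in W_k$,
\[
c(e_1,\dots,e_k)=\sum_{i_1>e_1}\cdots\sum_{i_k>e_k}F(i_1,\dots,i_k)\,,\qquad C_m=c(m,\dots,m)\,.
\]
They determine $F$ and vanish when an argument is $0$ or $N$. Moreover, $C_m=0$ unless $k\leq m\leq N-k$. Since $F$ vanishes on the diagonals,
\begin{equation}\label{meet}
2c(m,m+1,\dots)=c(m,m,\dots)+c(m+1,m+1,\dots)\,.
\end{equation}
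The indicator of $\{i>e\}$ is fixed by every adjacent transposition except $S_{e,e+1}$. Hence the tail sums $\tilde c$ of $\Ho F$ are
\begin{equation}\label{free}
\tilde c(e_1,\dots,e_k)=-\sum_jh_{e_j}\Delta_jc(e_1,\dots,e_k)\qquad\text{for distinct }e_j\,,
\end{equation}
where $\Delta_j$ acts on the $j$th argument. For $k=2$ we obtain in the same way
\begin{equation}\label{diag}
\tilde C_m=2h_m\big(C_m-c(m-1,m+1)\big).
\end{equation}
The numbers $c(e,f)$ with $f\geq e+2$, together with the $C_m$, are coordinates on $W_2$. By \eqref{meet}--\eqref{diag}, $\Ho$ has nonpositive off-diagonal entries in these coordinates.

\section{The one-magnon sector}\label{S:one}

Let $L$ be the action of $\ssH$ on $\mathbb R^N$, that is, the Laplacian of the weighted cycle. Eq.~\eqref{H} gives
\begin{equation}\label{Lxi}
L\xi=\xi\,,\qquad L(\xi^2-1)=2(\xi^2-1)\,,\qquad (L\xi^3)_i=3\xi_i^3-6\xi_i+\rho_i\,,
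\end{equation}
where $\rho_i=2\xi_i-\xi_{i-1}-\xi_{i+1}$ with cyclic indices.

Put $n=N-1$, $t_e=u_eu_{e+1}$ and $\ell_e=\mu_{e+1}-\mu_e=d_e+d_{e+1}$. If $y_e=u_eg_e$ and $y_0=y_N=0$, then $-u_e\Delta y_e=g_e+(\cL g)_e$, where $\cL$ is the operator on $\mathbb R^n$ with quadratic form
\begin{equation}\label{cL}
\lan g,\cL g\ran=\sum_{e<n}t_e(g_{e+1}-g_e)^2-\omega(g_1^2+g_n^2)\,.
\end{equation}
By~\eqref{free}, $\Ho$ on $W_1$ is similar to $1+\cL$, with the parities exchanged. Eq.~\eqref{sums} yields the splitting
\begin{equation}\label{split}
t_e=\sigma_e/\ell_e+\kappa/\ell_e\,.
\end{equation}
Let $\cL_1$ be the path Laplacian with conductances $\sigma_e/\ell_e$, and let $\cL_2=\cL-\cL_1$. Then $\cL_1\mu=\mu$. Also $\cL_2\mu=0$, because $\omega|\mu_1|=\kappa$.

We shall use the standard oscillation properties of Jacobi matrices. In particular, the ratio of the second eigenvector to the first one is strictly monotone.

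\begin{lemma}\label{L1}
The lowest nonzero even eigenvalue of $\cL_1$ is at least $2$.
\end{lemma}
\begin{proof}
Set $\theta_e=\sigma_e\ell_e$ and $\theta_0=\theta_n=0$. Then $(\cL_1\mu^2)_e=2\mu_e^2-\theta_{e-1}-\theta_e$. For $2\leq e\leq n/2$,
\[
\theta_e-\theta_{e-1}=(\kappa-x_e)(d_{e-1}-d_e)+(\kappa+x_{e+1})(d_e-d_{e+1})\geq0\,,
\]
since $x_2=s-d_1<\kappa$. Let $g$ be the eigenvector in question and $E$ its eigenvalue. It has zero sum, and we may assume that it increases away from the center. By Chebyshev's sum inequality, $\lan g,\mu^2\ran>0$ and
\[
(E-2)\lan g,\mu^2\ran=-\sum_eg_e(\theta_{e-1}+\theta_e)\geq0\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{P1}
The only eigenvalues of $L$ in $[0,3]$ are $0,1,2$, and they are simple.
\end{proposition}
\begin{proof}
On even vectors $L$ coincides with the open chain, so its third even eigenvalue is $1$ plus the second odd eigenvalue of $\cL$. On odd vectors $\cL_2\geq0$, since the null vector $\mu$ has constant sign on each half of the chain. The eigenvectors of $\cL_1$ alternate in parity, so its second odd eigenvalue exceeds $2$ by Lemma~\ref{L1}. Thus the third even eigenvalue of $L$ exceeds $3$.

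On odd vectors $L$ is a Jacobi matrix with ground state $\xi$. Its second eigenvector is $f=\xi g$, where $g$ increases away from the center and $\sum\xi_i^2g_i=0$. Hence $g_N>0$ and $\lan f,\xi^3\ran>0$. For $1<i<N$ we have $\rho_i=-\xi_id_{i-1}d_i$, while $\lan\xi,\rho\ran=\sum_i(\xi_{i+1}-\xi_i)^2>0$. By~\eqref{Lxi}, the eigenvalue $E$ of $f$ satisfies
\[
(E-3)\lan f,\xi^3\ran=g_N\lan\xi,\rho\ran+\sum_{1<i<N}(g_N-g_i)\,\xi_i^2d_{i-1}d_i>0\,.\qedhere
\]
\end{proof}

\section{Odd two-magnon states and three-magnon states}\label{S:green}

We shall now multiply Eq.~\eqref{free} by products of solutions of~\eqref{one} and sum by parts, using
\begin{equation}\label{parts}
\sum_{e=i}^j(c_e\Delta y_e-y_e\Delta c_e)=(y_{i-1}c_i-y_ic_{i-1})+(y_{j+1}c_j-y_jc_{j+1})\,.
\end{equation}
Suppose that $u\varphi$ and $u\psi$ solve~\eqref{one} with energies $E'$ and $E''$, and vanish at $0$ and at $N$ respectively. If $F\in W_2$ and $\Ho F=EF$, then Eqs.~\eqref{meet}, \eqref{free} and~\eqref{parts} give
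\begin{equation}\label{G2}
(E-E'-E'')\sum_{e<f}d_ed_f\,\varphi_e\psi_f\,c(e,f)=\sum_{m=2}^{N-2}R_m[\varphi,\psi]\,C_m\,,
\end{equation}
where
\[
R_m[\varphi,\psi]=\tfrac12\big(\varphi_{m-1}\psi_{m-1}+2\varphi_m\psi_m+\varphi_{m+1}\psi_{m+1}\big)-d_m\big(u_{m-1}\varphi_{m-1}\psi_m+u_{m+1}\varphi_m\psi_{m+1}\big).
\]

\begin{proposition}\label{Podd}
On the odd part of $W_2$ one has $\Ho>3$.
\end{proposition}
\begin{proof}
Oddness means that $c(e,f)=-c(N-f,N-e)$. The coordinates with $e+f>N$ parametrize the odd part. The off-diagonal entries of $\Ho$ remain nonpositive in these coordinates, because each term in~\eqref{free} lowers $e+f$ by at most one and $c=0$ when $e+f=N$. By the Perron--Frobenius theorem, there is a lowest odd eigenvector with $c(e,f)\geq0$ for $e+f>N$. Some $C_m$ with $m>N/2$ is positive. Otherwise~\eqref{diag}, \eqref{free} and induction on $f-e$ would give $c=0$.

Add the identities~\eqref{G2} for $(\varphi,\psi)=(a,\mu)$ and $(\mu,b)$. Write $a=\gamma-T$ and $b=\gamma+T$, so that $\gamma>1$ is constant and $T_m>0$ for $m>N/2$. Then
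\[
R_m[a,\mu]+R_m[\mu,b]=\mu_m\big(\gamma(3d_m^2+d_{m-1}d_{m+1})-2d_m^2\big)+T_md_m(4-d_m^2)\,,
\]
which is odd, and positive for $m>N/2$.

It remains to check that the odd weight $a_e\mu_f+\mu_eb_f$ is positive when $e<f$ and $e+f>N$. This is clear if $\mu_e\geq0$. Otherwise the weight equals $b_j\mu_f-\mu_jb_f$, with $N/2<j=N-e<f$. It is positive because $\mu/b$ increases on the right half of the chain:
\[
\mu_{j+1}b_j-\mu_jb_{j+1}=d_jd_{j+1}\big((u_j+u_{j+1})b_j-\mu_j\big)>0\,.
\]
Here we have used $b_j>1$ and $u_j+u_{j+1}>\sigma_j>\mu_j$. Therefore $E>3$.
\end{proof}

\begin{proposition}\label{P3}
If $N\geq6$, then $\Ho>3$ on $W_3$.
\end{proposition}
\begin{proof}
Let $F$ be the eigenvector of Lemma~\ref{PF} and $E$ its energy. The tail sums of valence bond states are nonnegative. Hence $c\geq0$, and $C_m>0$ for $3\leq m\leq N-3$.

\emph{Step 1: concavity.} We claim that $z\mapsto c(m,m,z)$ is concave on $[0,m]$ and on $[m,N]$. Fix $z\neq m$. Let $I$ and $J$ be the sets of sites other than $z,z+1$ that are $\leq m$ and $>m$ respectively. The function $F'(i,j)=F(z+1,i,j)-F(z,i,j)$ has zero row sums on $I\cup J$, and
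\[
-\Delta_3c(m,m,z)=\sum_{J\times J}F'=\sum_{I\times I}F'=-\sum_{I\times J}F'.
\]
This number vanishes if $I$ or $J$ has fewer than two elements. Otherwise, sum the inequalities $\lan F',(\delta_j-\delta_i)(\delta_{j'}-\delta_{i'})\ran>0$ of Lemma~\ref{PF} over distinct $i,i'\in I$ and distinct $j,j'\in J$. The result is a positive multiple of the same number, which proves the claim. In particular,
\begin{equation}\label{conc}
c(m,m,z)\geq\frac{N-z}{N-m}\,C_m\qquad(z\geq m).
\end{equation}

\emph{Step 2: summation by parts.} Multiply~\eqref{free} by the positive weight $d_ed_fd_g\,a_eb_g$ and sum over $e<f<g$. Using~\eqref{parts} in each variable, and then~\eqref{meet}, we obtain
\begin{multline}\label{G3}
(E-3)\sum_{e<f<g}d_ed_fd_g\,a_eb_g\,c(e,f,g)=\sum_{m=2}^{N-2}\Big[R_m\sum_{z\geq m+2}d_zb_z\,c(m,m,z)\\
+R_{N-m}\sum_{z\leq m-2}d_za_z\,c(z,m,m)+X_m\,c(m,m,m+1)+Y_m\,c(m-1,m,m)\Big],
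\end{multline}
where
\begin{align*}
R_m&=R_m[a,1]=d_m^2(a_m-1)+\tfrac12d_m(d_{m-1}-d_{m+1})\,,\\
X_m&=d_md_{m+1}b_{m+1}\big(x_ma_{m-1}-\tfrac12d_{m-1}\big)\,,\\
Y_m&=X_{N-m}=-d_md_{m-1}a_{m-1}\big(x_{m+1}b_{m+1}+\tfrac12d_{m+1}\big)\,.
\end{align*}
For $2\leq m\leq N-3$, Eq.~\eqref{ratio} and its mirror image give $d_{m+1}-d_{m-1}\leq\frac34d_m$. So $R_m>0$ by Lemma~\ref{a}, and the sums over $z$ contribute nonnegative terms.

By~\eqref{meet}, $3c(m,m,m+1)=2C_m+C_{m+1}$ and $3c(m-1,m,m)=C_{m-1}+2C_m$. Thus the last two terms in~\eqref{G3} contribute $\frac13\sum_m(Z_1+Z_2)C_m$, with
\[
Z_1=X_{m-1}+2Y_m\,,\qquad Z_2=2X_m+Y_{m+1}\,.
\]
By~\eqref{conc} and symmetry, it suffices to prove that
\begin{equation}\label{goal}
\tfrac13(Z_1+Z_2)+R_m\sum_{z\geq m+2}d_zb_z\,\frac{N-z}{N-m}>0\qquad(3\leq m\leq N/2).
\end{equation}

\emph{Step 3: proof of~\eqref{goal}.} Write $d=d_m$, $d_\pm=d_{m\pm1}$, $x=x_{m+1}$, $A=a_{m-1}$ and $B=b_{m+1}$, so that $A,B>3/2$. From~\eqref{ratio} we get
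\[
x_{m-1}a_{m-2}-\tfrac12d_{m-2}\geq Ax_m\,,\qquad b_mx_m\geq Bx_m-\tfrac13d_+\,,
\]
whence
\[
Z_1\geq dd_-A\big(B(d-x)-\tfrac43d_+\big)\,.
\]
If $m=N/2$, then $x=-d/2$ and $d_+\leq\frac32d$. Thus $Z_2=Z_1>0$, and we are done.

If $m<N/2$, then $x\geq0$ and $d_+\leq d$, so $Z_1\geq-dd_-ABx$. Moreover, $x_{m+2}b_{m+2}\leq xB+\frac14d_{m+2}$ and $d_{m+2}\leq d_-\leq\frac32d$. Therefore
\[
Z_2\geq dd_+\big[ABx+d\big(2AB-\tfrac32B-\tfrac98A\big)\big]>dd_+ABx\,.
\]
Hence $Z_1+Z_2>-ABDx$, where $D=d(d_--d_+)\in[0,\frac34d^2]$. On the other hand, $A\leq a_m+\frac14$ and $a_m>\frac32$ imply
\[
R_m\geq D\big(\tfrac43(a_m-1)+\tfrac12\big)\geq\tfrac23AD\,.
\]
Finally, $d_{z+1}\geq\frac45d_z$ for $z\geq4$, so the sum in~\eqref{goal} is at least
\[
\frac{4B}5\sum_{z=m+1}^{N-m-1}d_z\,\frac{N-z-1}{N-m}=\frac{4B}5\,\frac{N-2}{N-m}\,x\geq\frac45Bx\,.
\]
As $\frac23\cdot\frac45>\frac13$, Eq.~\eqref{goal} follows.
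\end{proof}

\section{Even two-magnon states}\label{S:even}

This is the sector that contains the non-algebraic level. We shall bound its second eigenvalue first, and then locate the first one.

Let $p\in W_2$ be the orthogonal projection of the function $\xi_i\xi_j$ ($i\neq j$), namely
\[
p(i,j)=\xi_i\xi_j+\frac{\xi_i^2+\xi_j^2}{N-2}-\frac N{(N-1)(N-2)}\,.
\]
By~\eqref{H}, $(\ssH-2)\,\xi_i\xi_j$ is the indicator function of the pairs of cyclic neighbors. Hence $r=(\ssH-2)p$ satisfies
\begin{equation}\label{r}
\lan r,F\ran=F(1,N)+\sum_{e=1}^{N-1}F(e,e+1)\,,\qquad F\in W_2\,.
\end{equation}
It follows that
\begin{equation}\label{P}
P:=\lan p,r\ran=\frac{N^2}{N-1}-2s^2-\frac12\sum_ed_e^2\,,\qquad
\lan p,(\Ho-2)p\ran=P-(N-2s^2)<\frac N{N-1}\,.
\end{equation}
The site equations also give $\sum\xi_i^4=\sum(\xi_i^2+\xi_i\xi_{i+1}+\xi_{i+1}^2)\leq3N$, so that
\begin{equation}\label{pnorm}
\|p\|^2>\frac12\Big(N^2-\frac N{N-2}\sum_i\xi_i^4\Big)\geq\frac{N^2(N-5)}{2(N-2)}\,.
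\end{equation}
Let $\beta$ be as in Table~\ref{tab}, with $\beta=3$ for $N\geq13$.

\begin{lemma}\label{second}
The second eigenvalue of $\Ho$ on the even part of $W_2$ is larger than $\beta$.
\end{lemma}
\begin{proof}
\emph{Case $N\geq9$.} For $F\in W_2$ put $g(e,f)=d_ed_fc(e,f)$, regarded as a function of the two-element subsets of $\{1,\dots,n\}$. This map is injective by~\eqref{meet}, so $(F,F)=\|g\|^2$ defines a second scalar product on $W_2$. The substitution that led to~\eqref{cL}, applied to both arguments in~\eqref{free}, gives
\[
(F,\Ho F)=2\|g\|^2+\cE_t(g)-V(g)+\Gamma\,,
\]
where
\[
\cE_t(g)=\sum_{e<n}t_e\sum_{f\neq e,e+1}\big(g(e+1,f)-g(e,f)\big)^2,\qquad
V(g)=\omega\sum_{f\neq1}g(1,f)^2+\omega\sum_{f\neq n}g(n,f)^2.
\]
The term $\Gamma$ collects the contributions of the diagonal. By~\eqref{meet},
\begin{align*}
\Gamma&=\frac12\sum_m(C_m+C_{m+1})(d_{m+1}-d_m)(d_mC_m-d_{m+1}C_{m+1})\\
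&\geq\frac12\sum_{m=2}^{N-2}d_m^2C_m^2\Big(y_++y_--\frac{y_+^2+y_-^2}2\Big),
\end{align*}
where $y_\pm=d_{m\pm1}/d_m-1\leq1$. The concavity of $u$ gives $\sum_\pm(1+y_\pm)^{-1}\leq2$, that is, $\sum_\pm y_\pm\geq\sum_\pm y_\pm^2/(1+y_\pm)$. Thus $\Gamma\geq0$.

Let $E_1\leq E_2$ be the two lowest even eigenvalues of $\Ho$, and let $\epsilon_1\leq\epsilon_2$ be those of the symmetric form $\cE_t-V$. Take the trace of $\Ho$ on the span of the two eigenvectors, in a basis that is orthonormal for $(\cdot,\cdot)$. Ky Fan's principle yields
\begin{equation}\label{kyfan}
E_1+E_2\geq4+\epsilon_1+\epsilon_2\,.
\end{equation}

To bound $V$ we use the square root of the density, as in~\cite{HO}. Set $\phi_e^2=\sum_{f\neq e}g(e,f)^2$. For any positive conductances $w$, the triangle inequality gives $\cE_w(g)\geq\sum w_e(\phi_{e+1}-\phi_e)^2$. Suppose that $D_j=\omega^{-1}-\sum_{e<j}w_e^{-1}$ is positive for $j\leq4$. Then
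\[
\sum_{e<j}w_e(\phi_{e+1}-\phi_e)^2-\omega\phi_1^2\geq-\phi_j^2/D_j\qquad(j\leq4).
\]
Average these inequalities with weights $D_j$, and do the same at the other end of the chain. Since $\|\phi\|^2=2\|g\|^2$, for symmetric $w$ and even $g$ we get
\begin{equation}\label{HOb}
\cE_w(g)-V(g)\geq-2\|g\|^2/(D_1+\dots+D_4)\,.
\end{equation}
For $w=t$ we have $D_j=a_j$, and for $w=\kappa/\ell$ we have $D_j=|\mu_j|/\kappa$.

Next, $\cE_{\sigma/\ell}\geq2(n-1)/n$ on the even functions orthogonal to the constants. This is Lemma~\ref{L1} on the component $[n-1,1]$, and Lemma~\ref{mf} with $\eta=\mu$ on the component $[n-2,2]$. By~\eqref{split} and~\eqref{HOb},
\[
\epsilon_1\geq-\frac2{a_1+\dots+a_4}\,,\qquad \epsilon_2\geq\frac{2(n-1)}n-\frac{2\kappa}{\sigma_4}\geq\frac74-\frac{2\kappa}{2u_4-\kappa}\,.
\]
The monotonicity in $s$ and the values at $s=1.72$ give $d_2d_3<0.134$, $d_3d_4<0.098$ and $u_4/\kappa>2.9395$. Hence $a_1+\dots+a_4>7.63$, $\epsilon_1>-0.263$ and $\epsilon_2>1.34$. By~\eqref{P} and~\eqref{pnorm}, $E_1<2.049$. Now~\eqref{kyfan} gives $E_2>3.02$.

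\emph{Case $5\leq N\leq8$.} We use the coordinates $c_{ef}=c(e,f)$, with $f\geq e+2$ and $e+f\leq N$, and $C_m$, with $m\leq N/2$. Let $\mathsf A$ be the matrix of $\Ho$ given by \eqref{meet}--\eqref{diag}, and consider the following vectors.
\[
\begin{array}{c|cccccccccccc}
N&c_{13}&c_{14}&c_{15}&c_{16}&c_{17}&c_{24}&c_{25}&c_{26}&c_{35}&C_2&C_3&C_4\\\hline
5&0&1&&&&&&&&1&&\\
6&10&0&1&&&15&&&&19&25&\\
7&4&0&6&6&&20&17&&&7&27&\\
8&22&23&21&20&17&20&0&12&11&31&25&14
\end{array}
\]
Each of them has exactly one zero entry. Substituting~\eqref{hs}, one finds that $\mathsf Ac>\beta c$ in all the other entries. Let $\mathsf A'$ be the matrix obtained by deleting the exceptional row and column. For $E\leq\beta$ the matrix $\mathsf A'-E$ is then a nonsingular $M$-matrix, whose inverse is nonnegative and increases with $E$. The scalar Schur complement $\det(\mathsf A-E)/\det(\mathsf A'-E)$ therefore has derivative at most $-1$. So $\mathsf A$ has at most one eigenvalue $\leq\beta$, counting multiplicities.
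\end{proof}

\begin{proposition}\label{Peven}
On the even part of $W_2$, the operator $\ssH$ has exactly one eigenvalue $E_*$ in $[0,3]$, and $2<E_*<3$.
\end{proposition}
\begin{proof}
By Lemma~\ref{second} there is at most one eigenvalue $\leq\beta$. The lowest eigenvalue is at most $2+P/\|p\|^2$, which is less than $3$ by~\eqref{P} and~\eqref{pnorm}. For $N=5,6$ one uses here $\sum\xi_i^4\leq Ns^2$.

It remains to find an eigenvalue in $(2,\beta)$, for which we use an argument of Temple--Lehmann type. If there were none, then
\begin{equation}\label{temple}
0\leq2\lan p,(\ssH-2)(\ssH-\beta)\ssH^{-1}p\ran=\beta\lan r,\ssH^{-1}r\ran-(\beta-2)P\,.
\end{equation}
Put $l=e-1$, $l'=N-1-e$ and $\nabla_eF(i)=F(e+1,i)-F(e,i)$. Since $F$ has zero row sums, Eq.~\eqref{r} telescopes to
\[
\lan r,F\ran=\sum_e\sum_{i\neq e,e+1}\Big(\frac{l\,\delta_{i1}-l'\delta_{iN}}{2(N-1)}-\mathbf 1_{i<e}\Big)\nabla_eF(i)\,.
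\]
For each $e$ we have $\sum_{i\neq e,e+1}\nabla_eF(i)=0$, so we may subtract from the coefficient its mean over $i$. The Cauchy--Schwarz inequality then gives $\lan r,F\ran^2\leq Q\lan F,\ssH F\ran$, where
\[
Q=\sum_ed_e^2w_e\,,\qquad
w_e=\frac{ll'}{N-2}\,\frac{N-3}{N-1}+\frac1{4(N-1)^2}\Big(l^2+l'^2-\frac{(l-l')^2}{N-2}\Big).
\]
Thus $\lan r,\ssH^{-1}r\ran\leq Q$, and~\eqref{temple} is contradicted if $(\beta-2)P>\beta Q$. For $N\leq12$ this inequality holds by Table~\ref{tab}.

Let $N\geq13$. Since $N-2s^2=\sum_e(1-u_1d_e)$ and $w_e\leq e-\frac34$, symmetry gives
\[
P-3Q>1+\sum_{e=1}^{N-1}\tau_{\min(e,N-e)}\,,\qquad \tau_e=1-u_1d_e-\big(3e-\tfrac74\big)d_e^2\,.
\]
Each $\tau_e$ increases with $s$. The values at $s=1.87$ show that $\tau_1,\dots,\tau_6$ exceed
\[
-0.487,\quad-0.087,\quad0.054,\quad0.096,\quad0.081,\quad0.016.
\]
For $e\leq N/2$ we have $x_i\geq(e-i+\frac12)d_e$ when $i\leq e$, and hence $u_e-u_1\geq\frac12(e-1)^2d_e$. This gives $\tau_7\geq-\frac54d_7^2>-0.051$, and $\tau_e>0$ for $e\geq8$. Therefore $P-3Q>1-2\cdot0.378>0$.
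\end{proof}

\section{The lowest levels}\label{S:low}

We can now prove parts (a) and (b) of the conjecture.

\begin{theorem}\label{main}
For each $N\geq5$ there is a number $E_*\in(2,3)$, independent of the spin, such that
\[
\spec(\ssH)\cap[0,3]=\begin{cases}\{0,1,2,E_*\}&\text{if }M=1/2,\\ \{0,1,2,E_*,3\}&\text{if }M\geq1.\end{cases}
\]
Each of these levels is a single $\mathfrak{su}(2M+1)$ multiplet, with respective shapes $[N]$, $[N-1,1]$, $[N-1,1]$, $[N-2,2]$ and $[N-2,1,1]$. The eigenspaces of $0,1,2,3$ are spanned by the algebraic eigenvectors $\chi_0,\chi_1,\chi_2,\chi_3$.
\end{theorem}
\begin{proof}
The sectors $[N]$ and $[N-1,1]$ are covered by Proposition~\ref{P1}, and $[N-2,2]$ by Propositions~\ref{Podd} and~\ref{Peven}.

The sector $[N-2,1,1]$ is the exterior square of $W_1$. As $1-S_{ij}$ has rank one on $W_1$, it acts on this square as a derivation. The energies are therefore the sums of two distinct one-magnon eigenvalues. The lowest is $1+2=3$, and all the others exceed $4$.

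The remaining shapes have first row of length at most $N-3$. For $N\geq6$ they are dominated by $[N-3,3]$, so $\ssH\geq\Ho>3$ by Lemma~\ref{order} and Proposition~\ref{P3}. For $N=5$ they contain no vector that is symmetric in three spins. In this case $\Ho$ is the sum of two three-site chains with couplings $h_1,h_2$. Each of them is bounded below by the smaller root of $E^2-2(h_1+h_2)E+3h_1h_2$, which exceeds $1.6$ by~\eqref{hs}.

Finally, each family $\chi_i$ of~\cite{En} spans an $\mathfrak{su}(2M+1)$-invariant subspace of the eigenspace of energy $i$, so it suffices to see that it is nonzero. This is clear for $\chi_0$. On states with all spins but one equal, $\chi_1$ and $\chi_2$ yield the vectors $\xi$ and $\xi^2-1$. On states with two different exceptional spins, $\chi_3$ yields a nonzero combination of $\xi\wedge\xi^2$ and $\xi\wedge1$.
\end{proof}

\begin{remark}
The theorem fails for $N=4$. In that case $h_1=h_3=1$ and $h_2+v^2=2$, so $\ssH=2(2-S_{12}-S_{23})$ in the sector $[2,2]$. Its eigenvalues there are $2$ and $6$, so $E_*$ merges with the algebraic level $2$.
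\end{remark}

\section{The integer eigenvalues}\label{S:int}

In this section $N\to\infty$, the letter $C$ stands for constants independent of $N$, and $\EE$ is the standard Gaussian expectation. Square brackets denote divided differences.

\begin{lemma}\label{mom}
For every polynomial $f$, $N^{-1}\sum_if(\xi_i)=\EE f+O(s^C/N)$. Moreover, $s\to\infty$ and $s^C=o(N)$ for every $C$.
\end{lemma}
\begin{proof}
By~\eqref{H}, $\sum\xi_if(\xi_i)=\sum f[\xi_i,\xi_{i+1}]$. For odd monomials this gives $\sum\xi_i^{2q}\leq(2q-1)\sum\xi_i^{2q-2}$, so $s^{2q}=O(N)$ for all $q$. Since $\sum|\xi_{i+1}-\xi_i|=4s$, it also gives $\sum(\xi_if(\xi_i)-f'(\xi_i))=O(s^C)$. This is the recursion for the Gaussian moments. The sites therefore converge in distribution to a Gaussian, and $s\to\infty$.
\end{proof}

\begin{remark}
This proves the Gaussian law for the sites stated in~\cite[Claim~4.4]{En}. The corresponding result for the non-cyclic recursion of~\cite{HDW} is due to McKeague and Levin~\cite{ML}, whose proof also rests on a Stein identity.
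\end{remark}

Let $\He_m$ be the orthonormal Hermite polynomials, and put $\rho^{(m)}=(L-m)\He_m(\xi)$. By~\eqref{Lxi}, $\rho^{(m)}=0$ for $m\leq2$.

\begin{lemma}\label{herm}
For $m\geq3$ there is a constant $c_m>0$ such that
\[
\sum_i\He_m(\xi_i)\rho_i^{(m)}=(c_m+o(1))\,s^{2m-2},\qquad \sum_i(\rho_i^{(m)})^2=O(s^{2m-4}),\qquad \sum_i|\rho_i^{(m)}|=O(s^C).
\]
\end{lemma}
\begin{proof}
Let $f=\He_m$. Eq.~\eqref{H} and Hermite's equation give
\[
\rho^{(m)}_i=\sum_{j=i\pm1}(\xi_i-\xi_j)\,f[\xi_i,\xi_i,\xi_i,\xi_j]\,.
\]
As $\sum d_e^2\leq2sd_1=O(1)$, the last two estimates follow. In the first sum, a bond with endpoints $x,y$ contributes
\[
(y-x)\big(f(y)f[y,y,y,x]-f(x)f[x,x,x,y]\big),
\]
which is divisible by $(y-x)^2$. So the bonds of the open chain contribute $O(s^{2m-4})$. The closing bond contributes $4sf(s)f[s,s,s,-s]$. This polynomial has degree $2m-2$ in $s$, and its leading coefficient is positive because all the Taylor coefficients of $(1-t)^{-3}(1+t)^{-1}$ are.
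\end{proof}

Fix $k$. Let $X$ be the space of functions of $k$ distinct sites, with scalar product $N^{-k}\sum$. A polynomial $q$ in $k$ variables defines $\hat q\in X$ by evaluation at the sites, and $\lan\hat q,\hat q'\ran\to\EE qq'$ by Lemma~\ref{mom}.

\begin{lemma}\label{comp}
Given $\Lambda,\varepsilon>0$, there is a degree $D$ such that, for large $N$, every unit vector $F\in X$ with $\lan F,\ssH F\ran\leq\Lambda$ lies within $\varepsilon$ of some $\hat q$ with $\deg q\leq D$.
\end{lemma}
\begin{proof}
Cut the chain into blocks: the two tails $|\xi|>R$, and intervals of length $\delta$ that partition $[-R,R]$. In the left tail $u_e\geq eR$, so by Hardy's inequality the one-particle gap of each tail is at least $R^2/4$. In the inner blocks $u_e\geq c_RN$ by Lemma~\ref{mom}, so their gaps are at least $(N\sum d_e^2)^{-1}\geq c_R/\delta$, the sum being over the block. By Lemma~\ref{order}, these are also the many-particle gaps of the blocks.

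For suitable $R$ and $\delta$, the vector $F$ is therefore within $\varepsilon/2$ of a function that depends only on the blocks containing its arguments. These step functions form a fixed finite-dimensional space. They can be approximated by polynomials in the Gaussian $L^2$ norm, and hence in $X$ by Lemma~\ref{mom}.
\end{proof}

\begin{theorem}\label{integers}
For every $K$ there is an $N_0$ such that, for all $N\geq N_0$ and all $M$,
\[
\spec(\ssH)\cap\mathbb Z\cap[0,K]\subset\{0,1,2,3\}\,.
\]
\end{theorem}
\begin{proof}
Since $u_e+v\leq2u_e$, Lemma~\ref{mf} with $\eta=\xi$ gives $\Ho>k/4$ on $W_k$. Fix $k\geq4K$. By Lemma~\ref{order}, energies $\leq K$ occur only in shapes whose first row is longer than $N-k$, and all of these are contained in $X$. Suppose that an integer $E\geq4$ has a unit eigenvector $F\in X$ for infinitely many $N$.

Let $\cH_j$ be the span of the products $\He_{\bm}=\prod_a\He_{m_a}(x_a)$ of total degree $j$. For $q\in\cH_j$ one has $(\ssH-j)\hat q=r_1+r_2$, where:
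\begin{itemize}
\item $r_1$ is obtained by replacing one factor $\He_{m_a}$ at a time by $\rho^{(m_a)}$;
\item $r_2=\sum_{a<b}\mathbf 1_{a\sim b}\,D_{ab}q$. Here $a\sim b$ means that the $a$th and $b$th arguments are neighboring sites, and $D_{ab}$ is the mixed divided difference in $x_a,x_b$ at these two sites.
\end{itemize}
By Lemmas~\ref{mom} and~\ref{herm}, $\|r_1\|\to0$ and $\|r_2\|^2=O(1/N)$.

Let $\Pi$ be the spectral projection of $\ssH$ on $(E-\frac12,E+\frac12)$. Its range is asymptotically orthogonal to $\hat\cH_j$ for each $j\neq E$. By Lemma~\ref{comp}, $q\mapsto\Pi\hat q$ is then an asymptotically isometric bijection from $\cH_E$ onto this range. Choose $q=\sum q_{\bm}\He_{\bm}\in\cH_E$ with $\Pi\hat q=F$, so that $\EE q^2\to1$. We shall estimate $\lan\hat q,r\ran$, where $r=r_1+r_2$, in two incompatible ways.

\emph{Upper bound.} Since $\Pi r=0$, we have $\lan\hat q,r\ran\leq\lan r,Gr\ran$, where $G=|\ssH-E|^{-1}(1-\Pi)$ has norm at most $2$. The scalar product of $r_2$ with any fixed polynomial is $O(1/N)$. By Lemma~\ref{comp}, the component of $r_2$ with energy at most $\Lambda$ is $o(N^{-1/2})$ for every $\Lambda$. Hence $\lan r_2,Gr_2\ran=o(1/N)$, and
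\begin{equation}\label{up}
N\lan\hat q,r\ran-4N\|r_1\|^2\leq o(1)\,.
\end{equation}

\emph{Lower bound.} Two distinct multi-indices of the same degree differ in at least two places. By Lemmas~\ref{mom} and~\ref{herm}, the off-diagonal terms in $\lan\hat q,r_1\ran$ are thus $O(s^C/N^2)$, and so is the effect of excluding coincident sites. Let $q'$ be the part of $q$ in which some $m_a\geq3$. Lemma~\ref{herm} gives, for some $c>0$,
\[
N\lan\hat q,r_1\ran-4N\|r_1\|^2\geq c\,s^4\,\EE q'^2-o(1)\,.
\]
By Lemma~\ref{mom},
\[
N\lan\hat q,r_2\ran=B(q)+o(1)\,,\qquad B(q)=2\sum_{a<b}\EE\big[(q\,\partial_a\partial_bq)|_{x_a=x_b}\big].
\]

We claim that $B\geq0$ on $\cH_E$, and that $B$ is positive definite on the subspace $q'=0$. Fix $a<b$ and expand $q$ in Hermite polynomials of the other variables. Each coefficient $f(x,y)$ is a combination of Hermite products of a single total degree $j$. Put $g(x)=f(x,x)$ and $\mathcal N=-\partial^2+x\partial$. Then $2f_{xy}(x,x)=(j-\mathcal N)g$. So $f$ contributes $\EE[g\,(j-\mathcal N)g]$ to $B$. This is nonnegative since $\deg g\leq j$, and it vanishes only if $g$ is a multiple of $\He_j$.

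The symmetric part of $f$ is a combination of the products
\[
\He_{j-2i}\Big(\frac{x+y}{\sqrt2}\Big)\,\He_{2i}\Big(\frac{x-y}{\sqrt2}\Big),
\]
whose restrictions to $x=y$ are linearly independent. If the contribution of $f$ vanishes, its symmetric part is therefore a multiple of $\He_j(x)+\He_j(y)$. So $B(q)=0$ forces $q_{\bm}=0$ whenever two positive entries of $\bm$ are equal. When $E\geq4$, this is the case for every $\bm\in\{0,1,2\}^k$ of degree $E$. The claim follows.

Since $s\to\infty$, the form $B(q)+c\,s^4\,\EE q'^2$ is uniformly positive definite on $\cH_E$ for large $N$. This contradicts~\eqref{up}.
\end{proof}

\section{Conclusions and perspectives}

The algebraic levels of the NN chain are its first, second, third and (for $M\geq1$) fifth levels for every $N\geq5$, and they contain no other states. Any further integer eigenvalue must tend to infinity with $N$. Two questions remain open.
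\begin{enumerate}
\item \emph{Integer eigenvalues at high energy.} For a given $N\geq5$, we have not excluded integer eigenvalues above $3$, and our proof gives no explicit value of $N_0$. The full statement~(c) seems to require arithmetic information on the sites.
\item \emph{Comparison with the Polychronakos--Frahm chain.} Theorem~\ref{main} suggests that, in every sector, the $j$th eigenvalue of $\ssH$ is at least the $j$th eigenvalue of that chain, normalized to have unit gap.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{CLR} Caputo, P., Liggett, T.~M., and Richthammer, T.: Proof of Aldous' spectral gap conjecture. J. Amer. Math. Soc. \textbf{23}, 831--851 (2010)
\bibitem{Ch} Chen, J.~P.: The moving particle lemma for the exclusion process on a weighted graph. \texttt{arXiv:1606.01577}
\bibitem{En} Enciso, A.: \emph{Spin models of Calogero--Sutherland type and associated spin chains}. Ph.D. thesis, Universidad Complutense de Madrid, 2007. \texttt{arXiv:0906.1167}
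\bibitem{EFGR} Enciso, A., Finkel, F., Gonz\'alez-L\'opez, A., and Rodr\'iguez, M.~A.: A novel quasi-exactly solvable spin chain with nearest-neighbors interactions. Nucl. Phys. B \textbf{789}, 452--482 (2008)
\bibitem{Ha} Hakobyan, T.: The ordering of energy levels for $SU(n)$ symmetric antiferromagnetic chains. Nucl. Phys. B \textbf{699}, 575--594 (2004). \texttt{cond-mat/0403587}
\bibitem{HDW} Hall, M.~J.~W., Deckert, D.-A., and Wiseman, H.~M.: Quantum phenomena modeled by interactions between many classical worlds. Phys. Rev. X \textbf{4}, 041013 (2014)
\bibitem{HO} Hoffmann-Ostenhof, M. and Hoffmann-Ostenhof, T.: ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules. Phys. Rev. A \textbf{16}, 1782--1785 (1977)
\bibitem{ML} McKeague, I.~W. and Levin, B.: Convergence of empirical distributions in an interpretation of quantum mechanics. \texttt{arXiv:1412.1563}
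\bibitem{NSS} Nachtergaele, B., Spitzer, W., and Starr, S.: Ferromagnetic ordering of energy levels. J. Stat. Phys. \textbf{116}, 719--738 (2004)
\bibitem{NSS2} Nachtergaele, B., Spitzer, W., and Starr, S.: Asymptotic ferromagnetic ordering of energy levels for the Heisenberg model on large boxes. \texttt{arXiv:1509.00907}
\bibitem{Po} Polychronakos, A.~P.: Exact spectrum of $SU(n)$ spin chain with inverse-square exchange. Nucl. Phys. B \textbf{419}, 553--566 (1994)
\end{thebibliography}

\end{document}
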